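# A one-page proof of the Solymosi–Stojaković theorem on collinear $k$-tuples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solymosi and Stojaković proved that, for every $k\ge4$ and all large $n$, there are $n$ points in the plane with no $k+1$ on a line and more than $n^{2-c/\sqrt{\log n}}$ lines containing exactly $k$ of them, where $c=2\log(4k+9)$. We give a short, self-contained proof, based on one application of the pigeonhole principle and the expansion of $|x+iy|^2$. It treats all $k$ at once and improves the constant to $c=\sqrt{8\log k}$.

## 1. Introduction

Let $t_k(n)$ be the maximum number of lines containing exactly $k$ points of $P$, taken over all $n$-point sets $P\subset\mathbb R^2$ with no $k+1$ collinear points. Logarithms are to base 2, and $|x|$ denotes the Euclidean norm of a vector $x$.

**Previous results.** Erdős conjectured that $t_k(n)=o(n^2)$ for each $k\ge4$; see [2]. Kárteszi proved $t_k(n)\ge c_kn\log n$, and Grünbaum proved $t_k(n)\ge c_kn^{1+1/(k-2)}$. Ismailescu, Brass and Elkies improved Grünbaum's bound for $k\ge5$, with exponents still tending to 1 as $k\to\infty$. References for these results are in [5], where Solymosi and Stojaković showed that the exponent 2 cannot be lowered.

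**Theorem A** (Solymosi–Stojaković [5]). *For every integer $k\ge4$ there is an $n_0$ such that, for all $n>n_0$,*
$$t_k(n)>n^{2-c/\sqrt{\log n}},\qquad c=2\log(4k+9).$$

For even $k$ their proof gives $c=2\log(3k+6)$. I know of no later improvement of these bounds and no simpler proof in the literature.

**What is new.** We give a simpler construction, which also proves a stronger statement.

**Theorem 1.** *For every integer $k\ge4$ there is an $n_0$ such that, for all $n>n_0$,*
$$t_k(n)>n^{2-c/\sqrt{\log n}},\qquad c=\sqrt{8\log k}.$$

By the AM–GM inequality, $\sqrt{8\log k}\le 2+\log k=\log(4k)$. So Theorem 1 implies Theorem A for every $k$, with less than half the constant. For $k=4$ the constant drops from $2\log25\approx9.29$ to $4$. As in [5], every $k$-tuple that we count is an arithmetic progression.

**The idea.** Put a copy of an integer grid in each of $k$ parallel hyperplanes. A line that crosses the hyperplanes automatically contains at most $k$ of the points. To deal with the lines inside a hyperplane, bend each grid onto a paraboloid. If the $i$-th paraboloid is lowered by $si^2$, then every crossing progression $(i,x+iy)$, $i=0,\dots,k-1$, with $|y|^2=s$ stays straight. It remains to choose a popular value of $s$.

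Pigeonholing on a squared length is Behrend's idea [1]. Placing the terms of a progression in separate layers goes back to Ruzsa and Szemerédi [4]. Lifting to a paraboloid is a standard device. Generic projection of a high-dimensional lattice configuration to the plane is used in [3] and [5]. The proof below does not rely on any result from these papers.

## 2. The proof

Fix $k\ge4$ and write $q=k-1$.

**Proposition 2.** *If $m,d,n$ are positive integers and $n\ge k(qm)^d$, then*
$$t_k(n)\ \ge\ \frac{(qm)^d\,m^d}{d\,m^2}.$$

*Proof.* **Step 1: a popular length.** Let $B=\{1,\dots,qm\}^d$. Each residue class modulo $q$ has $m$ members in $\{1,\dots,qm\}$. Hence there are exactly $(qm)^dm^d$ pairs $(x,y)\in\mathbb Z^d\times\mathbb Z^d$ with $x\in B$ and $x+qy\in B$.

In each such pair the coordinates of $y$ have absolute value less than $m$, so $|y|^2\in\{0,1,\dots,dm^2-1\}$. Thus, for some $s$, at least $(qm)^dm^d/(dm^2)$ of these pairs satisfy $|y|^2=s$. Call them *good*.

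**Step 2: a set with no $k+1$ collinear points.** Define
$$f(i,x)=\bigl(i,\ x,\ |x|^2-si^2\bigr)\in\mathbb R^{d+2},\qquad X=\bigl\{f(i,x): i\in\{0,\dots,q\},\ x\in\mathbb R^d\bigr\}.$$
If the first coordinate is not constant on a line, then it takes each of the $k$ values $0,\dots,q$ once, so the line meets $X$ in at most $k$ points.

Any other line has the form $\{(i,\,a+\tau b,\,g+\tau h):\tau\in\mathbb R\}$ with $(b,h)\ne(0,0)$. Its points in $X$ satisfy
$$g+\tau h=|a+\tau b|^2-si^2.$$
This equation in $\tau$ has degree 2 if $b\neq0$ and degree 1 if $b=0$, so it has at most two solutions. Hence $X$ has no $k+1$ collinear points.

Let $P$ be any $n$-point subset of the infinite set $X$ that contains the $k(qm)^d$ points $f(i,x)$ with $i\in\{0,\dots,q\}$ and $x\in B$.

**Step 3: each good pair gives a line.** Let $(x,y)$ be good and let $i\in\{0,\dots,q\}$. The integer point $x+iy$ lies on the segment from $x$ to $x+qy$, so it belongs to $B$. Since $|x+iy|^2=|x|^2+2i\,(x\cdot y)+si^2$, we have
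$$f(i,\,x+iy)=\bigl(0,\ x,\ |x|^2\bigr)+i\,\bigl(1,\ y,\ 2\,x\cdot y\bigr).$$
These are $k$ distinct points of $P$ in arithmetic progression on a line. The points of this line with first coordinates 0 and 1 determine $x$ and $x+y$. So different good pairs give different lines.

**Step 4: generic projection.** For $\alpha,\beta\in\mathbb R^{d+2}$ let $\pi(p)=(\alpha\cdot p,\ \beta\cdot p)$. Consider the following polynomials in $(\alpha,\beta)$:

- $\alpha\cdot u$, for each nonzero $u\in P-P$;
- $(\alpha\cdot u)(\beta\cdot v)-(\alpha\cdot v)(\beta\cdot u)$, for each linearly independent pair $u,v\in P-P$.

None is identically zero, as one sees by taking $\alpha=u$ and $\beta=v$. There are finitely many, so we can choose $(\alpha,\beta)$ at which none vanishes. Then $\pi$ is injective on $P$, and three points of $P$ are collinear if and only if their images are. Thus $\pi(P)$ is a planar $n$-point set with no $k+1$ collinear points, and it has a different $k$-point line for each good pair. ∎

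*Proof of Theorem 1.* Let $n$ be large. Put $c=\sqrt{8\log k}$, $\lambda=\sqrt{\log n}$, and
$$d=\lceil4\lambda/c\rceil,\qquad w=(n/k)^{1/d},\qquad m=\lfloor w/q\rfloor .$$
Since $k=2^{c^2/8}$ and $n=2^{\lambda^2}$, the choice of $d$ gives
$$k^{d-1}\le2^{c\lambda/2}\qquad\text{and}\qquad m^2\le n^{2/d}\le2^{c\lambda/2}.$$

As $n\to\infty$ we have $d\sim4\lambda/c$ and $\log w\sim c\lambda/4$. So $w\ge2qd$ for large $n$. In particular $m\ge1$, and by Bernoulli's inequality
$$\frac nk\ \ge\ (qm)^d\ \ge\ (w-q)^d\ \ge\ w^d\Bigl(1-\frac{qd}{w}\Bigr)\ \ge\ \frac n{2k}.$$
Also $4k^2d\,q^d<k^{d-1}$ for large $n$, because $q<k$ and $d\to\infty$. Proposition 2 now gives
$$t_k(n)\ \ge\ \frac{(qm)^{2d}}{d\,q^d\,m^2}\ \ge\ \frac{n^2}{4k^2d\,q^d\,m^2}\ >\ \frac{n^2}{k^{d-1}m^2}\ \ge\ \frac{n^2}{2^{c\lambda}}\ =\ n^{2-c/\sqrt{\log n}}.\qquad∎$$

## 3. Comparison with the original proof

The proof in [5] takes the lattice points on a family of concentric spheres. The present construction removes three parts of that argument.

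1. **Lattice-point estimates.** To count points and lines, [5] uses Gauss's volume argument, the volume of a high-dimensional ball, estimates for the Gamma function, a bound on representations as a sum of two squares, and the divisor bound. Here every point of a box is lifted, so the number of lifted points is exactly $k(qm)^d$.

2. **The parity split.** Each sphere contributes two points to a line. For odd $k$, [5] therefore needs a second construction, involving a sublattice, midpoints and a hyperplane section. Here each layer contributes one point, and parity plays no role.

3. **Repeated pigeonholing.** The proof in [5] selects a radius, then a chord length, and for odd $k$ also a hyperplane. Here only the number $s$ is selected.
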